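\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Primitive prime divisors in polynomial orbits]{Primitive prime divisors in polynomial orbits over function fields: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindes proved that almost every term of a wandering orbit of a polynomial $\phi$ over a global function field has a primitive prime divisor of multiplicity not divisible by $\ell$, provided that some curve $Y^\ell=\phi^m(X)$ is non-isotrivial of genus at least two. We give an elementary proof, in which the height inequality of Szpiro and Kim is replaced by one explicit quadratic equation. The proof covers every characteristic and every $\ell\geq2$, and it allows $0$ to be periodic.
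\end{abstract}
\maketitle

\section{Introduction}

Since Zsigmondy's work on the numbers $a^n-b^n$, many arithmetic sequences have been shown to acquire a new prime factor at almost every step. For sequences defined by iteration in characteristic zero, see \cite{FG,GNT,IS}. This paper concerns a theorem of Hindes \cite{Hindes} on polynomial orbits in positive characteristic.

Let $K$ be a finite extension of $\mathbb{F}_q(t)$, let $p$ be its characteristic, and let $k$ be the algebraic closure of $\mathbb{F}_q$ in $\bar K$. For $\phi\in K[x]$, write $\phi^n$ for the $n$-th iterate and $\mathcal{O}_\phi(b)=\{\phi^n(b)\}_{n\geq0}$ for the orbit of $b$. The point $b$ is \emph{wandering} if its canonical height $\hat h_\phi(b)$ is positive.

\begin{definition}
Let $\ell\geq2$. The polynomial $\phi$ is \emph{dynamically $\ell$-power non-isotrivial} if, for some $m\geq1$, the curve
\[C_{m,\ell}(\phi):\;Y^\ell=\phi^m(X)\]
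has genus at least $2$ and is not isotrivial.
\end{definition}

As usual, both conditions refer to the smooth projective model over $\bar K$, which is \emph{isotrivial} if it can be defined over $k$. We do not assume that the affine curve is smooth or that $\ell$ is prime to $p$.

\begin{definition}
A place $v$ of $K$ is a \emph{primitive prime divisor} of $\phi^n(b)$ if
\[v(\phi^n(b))>0\quad\text{and}\quad v(\phi^i(b))=0\;\text{ whenever $1\leq i<n$ and $\phi^i(b)\neq0$}.\]
It is \emph{$\ell$-primitive} if, in addition, $\ell\nmid v(\phi^n(b))$. The \emph{Zsigmondy sets} $\mathcal{Z}(\phi,b)\subseteq\mathcal{Z}(\phi,b,\ell)$ consist of the $n\geq1$ for which $\phi^n(b)$ has no primitive, respectively no $\ell$-primitive, prime divisor.
\end{definition}

A term equal to $0$ is divisible by every prime, so it has to be skipped, as in \cite[Definition 2]{Hindes}.

\begin{theorem}[{\cite[Theorem 1]{Hindes}}]\label{main}
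Let $\phi\in K[x]$, $b\in K$ and $\ell\geq2$. Assume that
\begin{enumerate}
\item[\textup{(1)}] $\phi$ is dynamically $\ell$-power non-isotrivial,
\item[\textup{(2)}] $\hat h_\phi(b)>0$.
\end{enumerate}
Then the sets $\mathcal{Z}(\phi,b,\ell)$ and $\mathcal{Z}(\phi,b)$ are finite.
\end{theorem}

The original proof attaches to each $n\in\mathcal{Z}(\phi,b,\ell)$ a point of $C_{m,\ell}(\phi)$ over a radical extension of $K$, and bounds the genus of that extension. It then applies the height inequality for algebraic points on non-isotrivial curves, an effective form of the Mordell conjecture due to Szpiro \cite{Szpiro} and sharpened by Kim \cite{Kim}. The later primitive divisor theorems of Hindes and Jones \cite{HJ} and of Carney, Hindes and Tucker \cite{CHT} have hypotheses that are easier to check, but they rest on the same inequality.

We show that this inequality is not needed. Non-isotriviality is used only to find three roots $\alpha_1,\alpha_2,\alpha_3$ of an iterate for which $\lambda=(\alpha_3-\alpha_1)/(\alpha_2-\alpha_1)$ is non-constant. Move these roots to $0,1,\lambda$. If $x$ has few distinct poles, and $x$, $x-1$, $x-\lambda$ have few simple zeros, then the expression $(z')^2/(z(z-1))$ has small height both for $z=x$ and for $z=x/\lambda$. Eliminating $x'$ gives a quadratic equation for $x$ with small coefficients, and so $x$ has small height. The computation takes place in one fixed field. It uses no heights on curves of higher genus, no finiteness theorem for class groups or units, and no $abc$ theorem.

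\section{Primitive Prime Divisors and Logarithmic Derivatives}

As in Gratton, Nguyen and Tucker \cite{GNT}, we compare a lower bound for the number of suitable prime divisors of $\phi^n(b)$ with an upper bound for the number of those that occurred earlier. The upper bound is not new: it combines the choice of roots in \cite[Proposition 5.1]{GNT} with the splitting of the orbit at $n/2$ in \cite{Hindes}.

The lower bound comes from Proposition \ref{height} below. Inequalities of this shape for integral points on elliptic and hyperelliptic curves were proved by Mason \cite{Mason} and by Hindry and Silverman \cite[Proposition 8.2]{HS}; see \cite[Theorem 3.1]{GHL} for a recent version that allows large positive characteristic. Those proofs apply the $abc$ theorem in an auxiliary extension. We work directly with the function $(z')^2/(z(z-1))$, a classical device for treating totally ramified values in Nevanlinna theory.

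Let $L$ be a function field of one variable over $k$, of genus $g$. Its places $v$ are normalized to have value group $\mathbb{Z}$, and the height of $z\in L$ is $h(z)=\sum_v\max\{0,-v(z)\}$. We use the following textbook facts; see \cite[Chapters 1 and 4]{Stich}.
\begin{enumerate}
\item[(a)] If $z\neq0$, then $\sum_v v(z)=0$, so $z$ has at most $h(z)$ zeros. The height of a sum or product is at most the sum of the heights.
\item[(b)] We have $\dd z=0$ if and only if $z\in L^p$. Moreover $v(\dd z)\geq v(z)-1$, and $v(\dd z)\geq0$ if $v(z)\geq0$.
\item[(c)] If $\dd z\neq0$, then $\sum_v v(\dd z)=2g-2$.
\end{enumerate}
Fix $\tau\in L\setminus L^p$ and write $z'=\dd z/\dd\tau$. Put $\Pi=\{1,p,p^2,\dots\}$.

\begin{proposition}\label{height}
Let $\lambda\in L\setminus k$, and let $s\geq0$ be maximal with $\lambda\in L^{p^s}$. Let $x\in L\setminus\{0,1,\lambda\}$, and let $T$ be a finite set of places such that every $v\notin T$ satisfies
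\[v(\lambda)=0,\qquad v(x)\geq0,\qquad v(x),\,v(x-1),\,v(x-\lambda)\notin\Pi.\]
Then
\[h(x)\leq4p^s\,(2g-2+\#T)+2h(\lambda).\]
\end{proposition}

\begin{proof}
Put $N=2g-2+\#T$. Then $N\geq0$, since $T$ contains a zero and a pole of $\lambda$. If $x$ and $\lambda$ are both $p$-th powers, then passing to their $p$-th roots preserves the hypotheses and divides both sides of the inequality by $p$. After at most $s$ such steps, we may assume that $x'$ and $\lambda'$ are not both zero. We show that then $h(x)\leq4N+2h(\lambda)$.

Define
\[Q(z)=\frac{z'}{z}\cdot\frac{(z-1)'}{z-1},\qquad\mu=\frac{\lambda'}{\lambda},\]
and
\[A=Q(x)=\frac{(x')^2}{x(x-1)},\qquad B=Q(x/\lambda)=\frac{(x'-\mu x)^2}{x(x-\lambda)}.\]
Let $w_v=v(\dd\tau)+1$ for $v\in T$ and $w_v=v(\dd\tau)$ otherwise, so that $\sum_v w_v=N$ by (c). We claim that
\begin{equation}\label{poles}
v(A),\;v(B),\;v(\mu^2)\;\geq\;-2w_v\qquad\text{for all $v$}.
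\end{equation}
For $v\in T$, this holds because a logarithmic differential has at most simple poles, by (b). For $v\notin T$, the differential $\dd\lambda/\lambda$ is regular at $v$. Moreover, if $z=x$ or $z=x/\lambda$, then $z$ is integral at $v$, and $e=v(z(z-1))$ is either $0$ or at least $2$. Hence $v(\dd z)\geq\max\{0,e-1\}\geq e/2$, which proves \eqref{poles}.

Now put $M(X)=A(X-1)-B(X-\lambda)+\mu^2X$. Then
\[M(x)=\frac{(x')^2-(x'-\mu x)^2+\mu^2x^2}{x}=2\mu x'.\]
Squaring, we find that $x$ is a root of
\begin{equation}\label{quadratic}
\boxed{P(X)=M(X)^2-4\mu^2A\,X(X-1).}
\end{equation}

Suppose that $P\neq0$, and let $c$ be its leading coefficient. By \eqref{poles}, every coefficient of $P$ has valuation at least $-r_v$, where $r_v=4w_v+2\max\{0,-v(\lambda)\}$. In particular $v(c)\geq-r_v$. If $v(x)<0$, then dividing the equation $P(x)=0$ by $x^{\deg P-1}$ shows that also $v(cx)\geq-r_v$. Thus
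\[\max\{0,-v(x)\}\leq v(c)+r_v\qquad\text{for all $v$},\]
and summing over $v$ gives $h(x)\leq4N+2h(\lambda)$.

Suppose that $P=0$. Then $M(0)=M(1)=0$, so $M=0$. The equations $M(0)=0$ and $M(1)=0$ read $A=\lambda B$ and $(1-\lambda)B=\mu^2$, and they give
\begin{equation}\label{degenerate}
(x')^2\lambda(1-\lambda)=(\lambda')^2x(x-1).
\end{equation}
Since one of $x',\lambda'$ is non-zero, both are. As $2\mu x'=M(x)=0$, we must have $p=2$. Differentiating \eqref{degenerate} now gives $(x')^2\lambda'=(\lambda')^2x'$, so $x'=\lambda'$. Then \eqref{degenerate} becomes $x^2+x=\lambda^2+\lambda$. Hence $x=\lambda+1$ and $h(x)=h(\lambda)$.
\end{proof}

From now on, write $\ell=p^a\ell_0$ with $p\nmid\ell_0$. Call a subset of $\bar K$ \emph{collinear} if it lies on a line $\gamma+k\delta$, where $\gamma\in\bar K$ and $\delta\in\bar K^*$. Thus a set is non-collinear exactly when it contains three distinct points with $(\alpha_3-\alpha_1)/(\alpha_2-\alpha_1)\notin k$. The following consequence of hypothesis (1) is proved in Section \ref{preimages}.

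\begin{proposition}\label{roots}
If $\phi$ is dynamically $\ell$-power non-isotrivial, then some iterate $\phi^j$ has three non-collinear roots $\alpha_1,\alpha_2,\alpha_3$ such that, for each $\alpha\in\{\alpha_1,\alpha_2,\alpha_3\}$,
\begin{enumerate}
\item[\textup{(i)}] the multiplicity of $\alpha$ as a root of $\phi^j$ is not divisible by $\ell_0$,
\item[\textup{(ii)}] $\alpha\notin\mathcal{O}_\phi(0)$, and $\phi^i(\alpha)\neq0$ for $0\leq i<j$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof (Theorem \ref{main})]
Write $b_n=\phi^n(b)$ and $d=\deg\phi\geq2$. Fix $j$ and $\alpha_1,\alpha_2,\alpha_3$ as in Proposition \ref{roots}, and let $L$ be the splitting field of $\phi^j$ over $Kk$. On $K$, the height $h$ of $L$ is a positive multiple of the usual height. We scale $\hat h_\phi$ accordingly, so that
\begin{equation}\label{canonical}
h(\phi^n(z))=d^n\,\hat h_\phi(z)+O(1)\qquad\text{for $z\in K$};
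\end{equation}
see \cite[Theorem 3.20]{Silverman}. Here and below, implied constants do not depend on $n$.

Choose a finite set $S$ of places of $L$ with the following properties. Outside $S$, the point $b$, the coefficients of $\phi$ and the roots of $\phi^j$ are integral, while the leading coefficient of $\phi^j$ and the differences of its distinct roots are units. For $n$ large, let
\[W_n=\big\{v\notin S\;\big\vert\;v(b_{n-j}-\alpha)\in\Pi\text{ for some }\alpha\in\{\alpha_1,\alpha_2,\alpha_3\}\big\},\]
and put
\[\lambda=\frac{\alpha_3-\alpha_1}{\alpha_2-\alpha_1},\qquad x=\frac{b_{n-j}-\alpha_1}{\alpha_2-\alpha_1}.\]
By \eqref{canonical}, we have $h(x)=d^{n-j}\hat h_\phi(b)+O(1)$. In particular, $x\notin\{0,1,\lambda\}$ for $n$ large. Outside $S$, the valuations of $x$, $x-1$, $x-\lambda$ are those of $b_{n-j}-\alpha_1$, $b_{n-j}-\alpha_2$, $b_{n-j}-\alpha_3$. So Proposition \ref{height} applies with $T=S\cup W_n$, and there is a constant $\kappa>0$ such that
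\begin{equation}\label{many}
\#W_n\geq\kappa\,d^n\qquad\text{for all large $n$}.
\end{equation}

Let $v\in W_n$, and let $\alpha$ be the corresponding root. For every other root $\gamma$ of $\phi^j$, the difference $b_{n-j}-\gamma$ is a unit at $v$. Since $b_n=\phi^j(b_{n-j})$, it follows that $v(b_n)$ is the multiplicity of $\alpha$ times an element of $\Pi$. By (i),
\begin{equation}\label{order}
v(b_n)>0\qquad\text{and}\qquad\ell_0\nmid v(b_n).
\end{equation}

Suppose that $v$ is also a zero of some $b_i\neq0$ with $1\leq i<n$. Since $\phi$ preserves congruences modulo $v$, one of the following holds:
\begin{itemize}
\item $i\leq n/2$;
\item $n/2<i\leq n-j$, and $\phi^{n-j-i}(0)\equiv b_{n-j}\equiv\alpha\pmod v$;
\item $n-j<i<n$, and $\phi^{i-(n-j)}(\alpha)\equiv b_i\equiv0\pmod v$.
\end{itemize}
Hence $v$ is a zero of one of the elements
\[b_r\neq0\;\;(1\leq r\leq n/2),\qquad\phi^r(0)-\alpha\;\;(0\leq r\leq n/2),\qquad\phi^r(\alpha)\;\;(0\leq r<j),\]
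where $\alpha\in\{\alpha_1,\alpha_2,\alpha_3\}$. These elements are non-zero by (ii), and their heights sum to $O(d^{n/2})$ by \eqref{canonical}. So they have $O(d^{n/2})$ zeros altogether.

Comparing with \eqref{many}, we obtain for every large $n$ a place $v\in W_n$ at which all non-zero $b_i$ with $1\leq i<n$ are units. The restriction of $v$ to $K$ is a positive integer multiple of a normalized valuation $v_0$ of $K$. By \eqref{order}, we have $v_0(b_n)>0$ and $\ell\nmid v_0(b_n)$. Thus $v_0$ is an $\ell$-primitive prime divisor of $b_n$.
\end{proof}

\begin{remark}
At most $[L:Kk]\deg v_0$ places of $L$ lie above a place $v_0$ of $K$. The proof therefore shows more: for large $n$, the degrees of the $\ell$-primitive prime divisors of $\phi^n(b)$ sum to at least a positive constant times $d^n$.
\end{remark}

\section{Superelliptic Curves and Iterated Preimages}\label{preimages}

It remains to prove Proposition \ref{roots}. The curve $C_{m,\ell}(\phi)$ enters only through the next lemma. Recall that if $F$ is a function field of one variable over an algebraically closed field of characteristic $p$, then its only purely inseparable extension of degree $p^c$ is $F^{1/p^c}$; see \cite[Proposition 3.10.2]{Stich}.

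\begin{lemma}\label{curve}
If $C_{m,\ell}(\phi)$ is non-isotrivial, then the roots of $\phi^m$ whose multiplicity is not divisible by $\ell_0$ form a non-collinear set.
\end{lemma}

\begin{proof}
Otherwise, an affine change of the variable $X$ moves these roots into $k$. The curve then has an equation $Y^\ell=f(X)G(X)^{\ell_0}$ with $f\in k[X]$ and $G\in\bar K[X]$. The function $Z=Y^{p^a}/G(X)$ satisfies $Z^{\ell_0}=f(X)$, so $\bar K(X,Z)$ is the function field of a curve defined over $k$. The extension $\bar K(X,Y)/\bar K(X,Z)$ is purely inseparable, so $\bar K(X,Y)=\bar K(X^{1/p^c},Z^{1/p^c})$ for some $c\geq0$. These two generators again satisfy an equation over $k$. Hence $C_{m,\ell}(\phi)$ is isotrivial, a contradiction.
\end{proof}

\begin{proof}[Proof (Proposition \ref{roots}, when $0$ is not periodic)]
Take $j=m$ and three non-collinear roots given by Lemma \ref{curve}. Condition (ii) is automatic, since $\alpha=\phi^i(0)$ would give $\phi^{m+i}(0)=0$, and $\phi^i(\alpha)=0$ with $i<m$ would give $\phi^{m-i}(0)=0$.
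\end{proof}

This completes the proof of Theorem \ref{main} unless $0$ is periodic. That case needs an additional argument in the approach of \cite{Hindes} as well: there the primes dividing $\phi^i(0)$ are bounded in terms of its height, which requires $\phi^i(0)\neq0$.

We find the three roots among the iterated preimages of a single point. The idea of detecting the non-isotriviality of such preimages with one absolute value is taken from \cite[Theorem 3.1]{CHT}, whose proof uses equidistribution on the Berkovich line. In our situation the pigeonhole principle is enough.

\begin{proof}[Proof (Proposition \ref{roots}, when $0$ is periodic)]
Conjugating $\phi$ by a scaling over $\bar K$ affects neither collinearity nor (i) and (ii), so we may assume that $\phi$ is monic. Let $U$ be the set of points of $\bar K$ that are roots of some iterate of $\phi$ with multiplicity not divisible by $\ell_0$. Every point of $U$ has finite orbit, and $U$ is non-collinear by Lemma \ref{curve}.

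Write $\phi(X)=\psi(X)^{p^r}$, where $\psi\in\bar K[X]$ has non-zero derivative $\psi_X$, and call the roots of $\psi_X$ \emph{critical}. The degree $e$ of $\psi$ is at least $2$, since $\phi^m$ has more than one root. A non-critical point $z$ is a root of $\phi(X)-\phi(z)$ of multiplicity exactly $p^r$. As multiplicities multiply under composition, every non-critical preimage of a point of $U$ lies in $U$.

We first show that $U$ is infinite. If not, the polynomials $\psi(X)-u^{1/p^r}$ with $u\in U$ have $e\cdot\#U$ roots in all, counted with multiplicity. A root of multiplicity $\nu\geq2$ is a root of $\psi_X$ of multiplicity at least $\nu-1\geq\nu/2$, so critical points contribute at most $2(e-1)$ to this count. Therefore $\#U\geq e\cdot\#U-2(e-1)$. This gives $\#U\leq2$, which is impossible for a non-collinear set.

We can thus choose $\beta\in U$ outside $\mathcal{O}_\phi(0)$ and outside the orbits of those critical points whose orbits are finite. Since $\beta$ has finite orbit, none of its iterated preimages is critical. Let $i_0$ be minimal with $\phi^{i_0}(\beta)=0$. The multiplicity of $\beta$ as a root of $\phi^{i_0}$ divides its multiplicity as a root of any later iterate, so it is not divisible by $\ell_0$. It follows that $\phi^{-i}(\beta)$ consists of $e^i$ points of $U$, each satisfying (i) with $j=i+i_0$. They also satisfy (ii), because $\beta\notin\mathcal{O}_\phi(0)$ and $i_0$ is minimal. We finish by showing that $\phi^{-i}(\beta)$ is non-collinear for large $i$.

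Choose $z_0,z_1\in U$ with $z_0-z_1\notin k$. Then there is a non-archimedean absolute value on $\bar K$, trivial on $k$, with $\rho:=|z_0-z_1|>1$. Let $R\geq1$ be the largest absolute value of a coefficient of $\phi$, and let $d=\deg\phi$. If $|z|>R$, then $|\phi(z)|=|z|^d>|z|$, so points with finite orbit satisfy $|z|\leq R$. Hence, for every $z\in U$,
\[\prod_\gamma|z-\gamma|=|\phi^i(z)-\beta|\leq R,\]
where $\gamma$ runs over the $d^i$ roots of $\phi^i(X)-\beta$, with multiplicity. Once $\rho^{d^i}>R$, some factor is less than $\rho$.

Thus, for all large $i$, the set $\phi^{-i}(\beta)$ meets every class of the equivalence relation $|z-w|<\rho$ on $U$. In particular there are finitely many classes. There are at least two, since $z_0$ and $z_1$ are inequivalent. When $e^i$ exceeds the number of classes, $\phi^{-i}(\beta)$ contains distinct points $\alpha_1,\alpha_3$ in one class and a point $\alpha_2$ in another. Then
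\[0<\left|\frac{\alpha_3-\alpha_1}{\alpha_2-\alpha_1}\right|<1,\]
so this ratio does not lie in $k$.
\end{proof}

\end{document}
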